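\documentclass[10pt]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}

\title[Singular shock profiles by shooting from the peak]
{Viscous singular shock profiles for two-phase flow\\ by shooting from the peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hsu's theorem on Dafermos profiles
for singular shocks in a model of incompressible two-phase flow.
Solutions are started at the peak of the profile and followed outward,
and their end states are adjusted by Brouwer's fixed point theorem,
so that no geometric singular perturbation theory is needed.
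The argument also yields the weak limit and the growth rate, with errors $O(\epsilon)$,
and corrects a factor $2$ in the growth constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Keyfitz, Sanders and Sever \cite{KSS} reduced a two-fluid model
of incompressible flow to the pair of conservation laws
\begin{equation}\label{claw}
  \beta_t+(vB_1(\beta))_x=0,\qquad v_t+(v^2B_2(\beta))_x=0,
\end{equation}
in which $0<\rho_2<\rho_1$ are the densities of the two phases and
\begin{equation}\label{def_B}
  B_1(\beta)=\frac{(\beta-\rho_1)(\beta-\rho_2)}{\beta},\qquad
  B_2(\beta)=\frac{\beta^2-\rho_1\rho_2}{2\beta^2}.
\end{equation}
The characteristic speeds are not real when $\rho_2<\beta<\rho_1$ and $v\ne0$.
Some Riemann problems for \eqref{claw} are solved by \emph{singular shocks},
which are jumps carrying a delta measure in $v$.
Keyfitz, Sever and Zhang \cite{KSZ} obtained these shocks
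as limits of approximate solutions of the regularization of Dafermos \cite{Dafermos}.
Hsu \cite{Hsu} proved that, under hypotheses (H1)--(H3) below,
they are limits of exact solutions, called \emph{viscous profiles},
whose height is exponentially large in the inverse of the viscosity.

Hsu's proof, the only one we know of,
uses geometric singular perturbation theory,
which Schecter \cite{Schecter} first applied to singular shocks.
The same theory has been used for other systems in
\cite{KT,HsuKK,Tsikkou} and recently in \cite{Culver,Allen}.
In \cite{Hsu} an invariant manifold is attached to each end state
and tracked \emph{inward}, past a saddle-type slow manifold at $v=\infty$,
until the two manifolds meet transversally.
This takes Fenichel's theorems, Fenichel coordinates,
$C^1$ estimates for a Silnikov problem, and a version of the Exchange Lemma.

Here we start at the peak of the profile and integrate \emph{outward}.
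Every stage of the motion is then stable.
As $x/t$ increases from the peak, $\beta$ is attracted to $\rho_2$ while $v$ is large,
and afterwards the solution falls into a sink near the right state.
The same happens on the left as $x/t$ decreases.
One scalar identity, \eqref{key} below, controls the whole region where $v$ is large.
It shows that the mismatch in the end states is an invertible affine function
of four shooting parameters, up to a continuous error of size $O(\epsilon)$.
No derivatives with respect to the parameters have to be estimated.

Apart from the basic existence and continuous dependence theorems
for differential equations, we use two classical results.
One is Brouwer's theorem, that a continuous map of a closed ball in $\R^n$
into itself has a fixed point.
The other is the Hartman--Grobman theorem \cite{Hartman},
that near a hyperbolic equilibrium the flow of a smooth vector field
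is topologically conjugate to the flow of its linearization.
We apply it only to planar saddles that do not depend on $\epsilon$.

Several ingredients come from earlier work.
The first-order system \eqref{sf} is the one used in \cite{Schecter,Hsu}.
The variables $1/v$ and $\epsilon\log v$, and the limiting shape of the profile,
which tells us where to shoot from, are taken from \cite{Hsu};
the exponential growth was predicted in \cite{KSS}.
Shooting was used to compute profiles numerically
in \cite[Section 7]{Hsu}, following \cite{KSS}.
Fixed point arguments for self-similar viscous solutions,
and the use of the linear equation satisfied by their derivative,
go back to \cite{Dafermos}.

Section \ref{sec_main} contains the statement of the theorem.
Section \ref{sec_config} has one lemma for each stage of the outward motion,
and Section \ref{sec_complete} combines them to prove the theorem.
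Section \ref{sec_constant}, which the proof does not use,
explains the correction to the growth constant.

\section{Main Result}\label{sec_main}

Put $u=(\beta,v)$ and $f(u)=(vB_1(\beta),v^2B_2(\beta))$.
Since $B_1'=2B_2$, the eigenvalues of $Df(u)$ are
\[
  \lambda_\pm(u)=2vB_2(\beta)\pm v\sqrt{B_1(\beta)B_2'(\beta)}.
\]
A function of $\xi=x/t$ solves the Dafermos regularization
\begin{equation}\label{dafermos}
  u_t+f(u)_x=\epsilon t u_{xx}
\end{equation}
exactly when it solves
\begin{equation}\label{ode}
  \epsilon u''=(Df(u)-\xi)u',
\end{equation}
and Riemann data $(u_L,u_R)$ correspond to the boundary conditions
\begin{equation}\label{bc}
  u(-\infty)=u_L,\qquad u(+\infty)=u_R.
\end{equation}
In terms of $w=(w_1,w_2)=f(u)-\xi u-\epsilon u'$, equation \eqref{ode} reads
\begin{equation}\label{sys}
  \epsilon u'=f(u)-\xi u-w,\qquad w'=-u.
\end{equation}
In a fast time $\tau$ with $d\xi=\epsilon\,d\tau$ it becomes
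\begin{equation}\label{sf}
  \dot u=f(u)-\xi u-w,\qquad \dot w=-\epsilon u,\qquad \dot\xi=\epsilon,
\end{equation}
which also makes sense for $\epsilon=0$.
We write $\mathrm H$ for the Heaviside function,
and $t\delta_{\{x=st\}}$ for the distribution
$\varphi\mapsto\sqrt{1+s^2}\int_0^\infty t\varphi(st,t)\,dt$ on $\R\times(0,\infty)$.

\begin{main}
Let $u_L=(\beta_L,v_L)$ and $u_R=(\beta_R,v_R)$ belong to
$[\rho_2,\rho_1]\times(0,\infty)$, with $\beta_L\ne\beta_R$. Define
\[
  s=\frac{v_LB_1(\beta_L)-v_RB_1(\beta_R)}{\beta_L-\beta_R},\quad
  w_L=f(u_L)-su_L,\quad w_R=f(u_R)-su_R,\quad e_0=w_{2L}-w_{2R},
\]
so that $w_L-w_R=(0,e_0)$. Suppose that
\begin{enumerate}
\item[$\mathrm{(H1)}$]
  $\operatorname{Re}\lambda_\pm(u_R)<s<\operatorname{Re}\lambda_\pm(u_L)$;
\item[$\mathrm{(H2)}$] $e_0>0$;
\item[$\mathrm{(H3)}$]
  the system $\dot u=f(u)-su-w_L$ has a trajectory $\gamma_1$
  from $u_L$ to $(\rho_1,+\infty)$,
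  and the system $\dot u=f(u)-su-w_R$ has a trajectory $\gamma_2$
  from $(\rho_2,+\infty)$ to $u_R$.
\end{enumerate}
Then for all small $\epsilon>0$ the problem \eqref{ode}, \eqref{bc} has a solution
$\tilde u_\epsilon=(\tilde\beta_\epsilon,\tilde v_\epsilon)$ with positive components,
and
\begin{equation}\label{growth}
  \max_\xi\big(\epsilon\log\tilde v_\epsilon(\xi)\big)=\kappa_0+O(\epsilon),
  \qquad
  \kappa_0=\frac{(\rho_1-\rho_2)\,e_0}{2(\rho_1+\rho_2)}.
\end{equation}
In particular the family $\tilde u_\epsilon$ is unbounded.
The functions $(\beta_\epsilon,v_\epsilon)(x,t)=\tilde u_\epsilon(x/t)$
solve \eqref{dafermos}, and as $\epsilon\to0$ they have the distributional limits
\begin{equation}\label{weak}
\begin{aligned}
  \beta_\epsilon&\rightharpoonup\beta_L+(\beta_R-\beta_L)\mathrm H(x-st),\\
  v_\epsilon&\rightharpoonup v_L+(v_R-v_L)\mathrm H(x-st)
   +\frac{e_0}{\sqrt{1+s^2}}\,t\delta_{\{x=st\}}.
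\end{aligned}
\end{equation}
\end{main}

\begin{rmk}\label{rmk_constant}
This is the Main Theorem of \cite{Hsu}, with two changes in \eqref{growth}.
The error $o(1)$ is improved to $O(\epsilon)$,
and the constant, printed there as $2\kappa_0$, is corrected.
The matching equations in \cite[Section 5.3]{Hsu} are
$\tau_{10}+\tau_{20}=e_0$ and
$\kappa_0=B_2(\rho_1)\tau_{10}=-B_2(\rho_2)\tau_{20}$,
and solving them gives the value in \eqref{growth}.
Proposition \ref{prop_bound} shows directly that profiles of this kind
cannot have a larger constant.
\end{rmk}

\begin{rmk}\label{rmk_positive}
The trajectories in (H3) lie in the quadrant $\Omega=(0,\infty)^2$.
They cannot meet the line $\beta=0$, where $f$ is undefined.
On the line $v=0$ the value of $\dot v$ is constant,
so that line is either invariant or crossed in one direction only;
and $v>0$ near both ends of each $\gamma_i$.
From now on all solutions are understood to have $u\in\Omega$.
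\end{rmk}

\section{Singular Configuration}\label{sec_config}

Set
\[
  b_L=B_2(\rho_1)=\frac{\rho_1-\rho_2}{2\rho_1},\qquad
  b_R=-B_2(\rho_2)=\frac{\rho_1-\rho_2}{2\rho_2},\qquad
  \beta_*=\sqrt{\rho_1\rho_2}.
\]
The constant in \eqref{growth} then satisfies
\begin{equation}\label{mass}
  \kappa_0/b_L+\kappa_0/b_R=e_0.
\end{equation}
To the right of its peak, the profile will descend to a fixed height $v=K$,
follow $\gamma_2$, and settle near $u_R$.
We treat these stages in reverse order.
The left half will follow by a reflection.

Fix a compact interval $I\subset(0,\rho_1)$
with $\rho_2$ and $\beta_*$ in its interior.
Besides smoothness, all we need from \eqref{def_B} is that
\begin{equation}\label{structure}
  B_1'=2B_2,\qquad
  \text{$\rho_2$ is the only zero of $B_1$ in $I$},\qquad
  B_2(\rho_2)=-b_R<0.
\end{equation}
In particular $B_1$ is positive at the left end of $I$ and negative at the right end.
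The constants $C$, and those implied by $O(\cdot)$,
are independent of $\epsilon$ and of the shooting parameter $p$ introduced below.

\subsection{The End State $u_R$}

By (H1), the eigenvalues of $A=Df(u_R)-s$ have negative real parts.
The inner product
$\langle y,z\rangle=\int_0^\infty e^{\tau A}y\cdot e^{\tau A}z\,d\tau$,
whose norm we denote by $\|\cdot\|$,
satisfies $2\langle Ay,y\rangle=-|y|^2$.
Hence there are $\mu,\eta>0$ such that
$D_R=\{\|u-u_R\|\le\eta\}$ lies in $\Omega$ and
\begin{equation}\label{dissip}
  \langle(Df(u)-\xi)y,y\rangle\le-\mu\|y\|^2
  \qquad\text{for } u\in D_R,\ \xi\ge s-\eta,\ y\in\R^2.
\end{equation}
Integrating \eqref{dissip} along segments in $D_R$ shows that
\begin{equation}\label{injective}
  u\mapsto f(u)-\xi u\ \text{ is injective on $D_R$ for each $\xi\ge s-\eta$.}
\end{equation}
The set
\[
  \mathcal T=\big\{(u,w,\xi):\
  \|u-u_R\|+\mu^{-1}\|f(u)-\xi u-w\|<\eta,\ \ \xi>s-\eta\big\}
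\]
is an open neighborhood of $(u_R,w_R,s)$ that does not depend on $\epsilon$.

\begin{lem}\label{lem_end}
Let $\epsilon>0$, and suppose a solution of \eqref{sys}
lies in $\mathcal T$ at $\xi=\xi_+$.
Then it exists, with $u\in D_R$, for all $\xi\ge\xi_+$.
Moreover $u'(+\infty)=0$, and there is $u_+\in D_R$ such that
\begin{equation}\label{tail}
  \|u(\xi)-u_+\|\le\eta\,e^{-\mu(\xi-\xi_+)/\epsilon}
  \qquad\text{for }\xi\ge\xi_+.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ode}, the function $y=\epsilon u'=f(u)-\xi u-w$
satisfies $\epsilon y'=(Df(u)-\xi)y$.
As long as $u\in D_R$, \eqref{dissip} gives
$\|y(\xi)\|\le\|y(\xi_+)\|e^{-\mu(\xi-\xi_+)/\epsilon}$, and therefore
\[
  \|u(\xi)-u_R\|\le\|u(\xi_+)-u_R\|+\mu^{-1}\|y(\xi_+)\|<\eta.
\]
So $u$ never reaches $\partial D_R$, and the bound on $y$ holds for all $\xi\ge\xi_+$.
Integrating $u'=y/\epsilon$ over $[\xi,\infty)$ gives \eqref{tail}.
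\end{proof}

\subsection{The Intermediate State $(\rho_2,+\infty)$}

The next lemma is the only consequence of (H3) that we need.

\begin{lem}\label{lem_basin}
For all sufficiently large $K$, every trajectory of $\dot u=f(u)-su-w_R$
that starts on $I\times\{K\}$ tends to $u_R$.
\end{lem}

\begin{proof}
The basin of attraction $\mathcal B\subset\Omega$ of the sink $u_R$ is open
and contains $\gamma_2$.
Put $r=1/v$ and multiply the vector field by $r$.
This preserves the oriented trajectories in $\Omega$ and gives
\[
  \dot\beta=B_1(\beta)-r(s\beta+w_{1R}),\qquad
  \dot r=-r\big(B_2(\beta)-sr-w_{2R}r^2\big),
\]
a system that is smooth across the invariant line $r=0$.
By \eqref{structure}, the point $(\rho_2,0)$ is a saddle
with eigenvalues $-2b_R$ and $b_R$,
and its stable manifold contains $I\times\{0\}$.

By the Hartman--Grobman theorem there are continuous coordinates $(X,Y)$
near the saddle in which the flow is $(e^{-2b_R\tau}X,e^{b_R\tau}Y)$
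and the side $r>0$ is $Y>0$.
Since $\gamma_2$ tends to the saddle in backward time,
it contains $(0,Y_0)$ for some small $Y_0>0$.
Thus $\mathcal B$ contains a segment $\{|X|<X_0,\ Y=Y_0\}$,
and hence the box $\{|X|<X_0,\ 0<Y<Y_0\}$, all of whose points flow to that segment.
So the saddle has an open neighborhood $N$ with $N\cap\{r>0\}\subset\mathcal B$.

The set of points whose forward trajectories meet $N$ is open
and contains $I\times\{0\}$.
It therefore contains $I\times[0,r_0]$ for some $r_0>0$,
and $I\times(0,r_0]\subset\mathcal B$.
\end{proof}

\subsection{Descent from the Peak}

The shooting parameter is $p=(\sigma,\omega,\kappa)\in\R\times\R^2\times(0,\infty)$.
It prescribes the initial values
\begin{equation}\label{initial}
  v(\sigma)=e^{\kappa/\epsilon},\qquad w(\sigma)=\omega.
\end{equation}

\begin{lem}\label{lem_descent}
Let $P$ be a compact set of parameters, and fix a sufficiently large $K$.
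Then the following holds for all small $\epsilon>0$ and all $p\in P$.
Every solution of \eqref{sys}, \eqref{initial} with $\beta(\sigma)\in\operatorname{int}I$
reaches $v=K$ at some $\xi_1\in(\sigma,\sigma+C\epsilon]$.
On $[\sigma,\xi_1]$ it satisfies $\beta\in I$ and $K\le v\le Ce^{\kappa/\epsilon}$, and
\begin{equation}\label{descent_mass}
  \int_\sigma^{\xi_1}u\,d\xi=(0,\kappa/b_R)+O(\epsilon).
\end{equation}
\end{lem}

\begin{proof}
The first two equations of \eqref{sys} are
\begin{equation}\label{components}
  \epsilon\beta'=vB_1(\beta)-(\xi\beta+w_1),\qquad
  \epsilon(\log v)'=vB_2(\beta)-\xi-w_2/v.
\end{equation}
We modify $v$ by a bounded factor so that the coefficient $B_2(\beta)$ becomes constant.
By \eqref{structure}, the only zero of $B_1$ in $I$ is simple,
and $B_2+b_R$ vanishes there.
So there is a smooth function $\phi$ on $I$ with $\phi'B_1+B_2=-b_R$.
While $\beta\in I$, the function $V=ve^{\phi(\beta)}$ satisfies
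\begin{equation}\label{key}
  \epsilon(\log V)'=-b_Rv+E,\qquad
  E=-\xi-w_2/v-\phi'(\beta)(\xi\beta+w_1).
\end{equation}

Let $K\ge1$, and let $\epsilon$ be so small that $e^{\kappa/\epsilon}>K$ on $P$.
Let $[\sigma,\xi_1)$ be the maximal interval on which the solution exists and
\begin{equation}\label{bootstrap}
  \beta\in\operatorname{int}I,\qquad
  m(\xi):=\int_\sigma^\xi v<\frac{\kappa}{b_R}+1,\qquad
  v>K.
\end{equation}
On this interval $\xi-\sigma\le m$ and $w=\omega-(\int_\sigma^\xi\beta,\,m)$,
so $\xi$ and $w$ are bounded in terms of $P$ and $I$.
Hence $|\xi\beta+w_1|\le M$ and $|E|\le M$,
with $M$ independent of $K$, $\epsilon$ and $p$.
We require $K$ to be so large that $b_RK\ge2M$,
and that $K|B_1|>M$ at both ends of $I$.

Now \eqref{key} gives $\epsilon(\log V)'\le-b_Rv/2$.
Thus $V$ decreases, and so $v\le Ce^{\kappa/\epsilon}$.
The same inequality can be written as
\[
  \epsilon\,(1/V)'\ge\tfrac12b_Re^{-\phi(\beta)}\ge\tfrac12b_Re^{-\max\phi}.
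\]
Since $0<1/V\le e^{-\min\phi}$, it follows that $\xi_1-\sigma\le C\epsilon$.
For fixed $\epsilon$ the solution thus stays in a compact subset of its domain.
It extends to $\xi_1$, and one of the conditions \eqref{bootstrap} fails there.

The first condition does not fail, because by \eqref{components} and the choice of $K$
we would have $\beta'>0$ at the left end of $I$ and $\beta'<0$ at the right end.
Integrating \eqref{key} over $[\sigma,\xi_1]$ gives
\begin{equation}\label{integrated}
  b_R\,m(\xi_1)=\kappa-\epsilon\log v(\xi_1)+O(\epsilon).
\end{equation}
As $v(\xi_1)\ge1$, the second condition does not fail when $\epsilon$ is small.
Therefore $v(\xi_1)=K$, and \eqref{integrated} gives
the second component of \eqref{descent_mass}.
The first component follows from $\beta\in I$ and $\xi_1-\sigma\le C\epsilon$.
\end{proof}

\section{Completing the Proof of the Main Theorem}\label{sec_complete}

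We first compute the end states of the solutions shot from the peak
and match them with $u_L$ and $u_R$.
The growth rate and the weak limit are then read off from the same estimates.

\subsection{Existence of Trajectories}

By (H2) we have $\kappa_0>0$. By \eqref{mass} we may define
\begin{equation}\label{def_p0}
  p_0=(s,\omega_0,\kappa_0),\qquad
  \omega_0=w_R+(0,\kappa_0/b_R)=w_L-(0,\kappa_0/b_L).
\end{equation}
Let $P_\delta\subset\R^4$ be the closed ball of radius $\delta$ about $p_0$.
Let $u(\xi)=u(\xi;p,\epsilon)$ be given by the solution
of \eqref{sys}, \eqref{initial} with $\beta(\sigma)=\beta_*$.

\begin{prop}\label{prop_shoot}
There is $\delta\in(0,\kappa_0/2]$ such that, for all small $\epsilon>0$
and all $p\in P_\delta$, the solution $u$ exists on $\R$
and satisfies $v\le Ce^{\kappa/\epsilon}$.
The limits $u_\pm=u(\pm\infty)$ exist, are continuous in $p$,
and have the following properties.
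\begin{enumerate}
\item[(i)] There are $\xi_-<\sigma<\xi_+$ with $\xi_+-\xi_-=O(\epsilon)$ such that
\begin{align*}
  \int_\sigma^{\xi_+}u\,d\xi&=(0,\kappa/b_R)+O(\epsilon),&
  \int_{\xi_+}^\infty|u-u_+|\,d\xi&=O(\epsilon),\\
  \int_{\xi_-}^\sigma u\,d\xi&=(0,\kappa/b_L)+O(\epsilon),&
  \int_{-\infty}^{\xi_-}|u-u_-|\,d\xi&=O(\epsilon).
\end{align*}
\item[(ii)] With $g_\sigma(u)=f(u)-\sigma u$,
\[
  g_\sigma(u_+)=\omega-(0,\kappa/b_R)+O(\epsilon),\qquad
  g_\sigma(u_-)=\omega+(0,\kappa/b_L)+O(\epsilon).
\]
\item[(iii)] If $g_\sigma(u_+)=g_\sigma(u_R)$ then $u_+=u_R$,
and if $g_\sigma(u_-)=g_\sigma(u_L)$ then $u_-=u_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first $\xi\ge\sigma$.
Fix $K$ as in Lemmas \ref{lem_basin} and \ref{lem_descent}, with $P=P_{\kappa_0/2}$.
By Lemma \ref{lem_basin}, the flow of \eqref{sf} with $\epsilon=0$
carries each point of the compact set
\[
  S=\{(u,w_R,s):u\in I\times\{K\}\}
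\]
into the open set $\mathcal T$ in finite time.
By continuous dependence and compactness,
there are a neighborhood $U$ of $S$ and a time $T$ such that, for all small $\epsilon$,
every trajectory of \eqref{sf} starting in $U$ enters $\mathcal T$ within time $T$,
and stays until then in a fixed compact subset of $\Omega\times\R^3$.

By Lemma \ref{lem_descent} and \eqref{def_p0},
\[
  u(\xi_1)\in I\times\{K\},\qquad
  w(\xi_1)=\omega-\int_\sigma^{\xi_1}u\,d\xi=w_R+O(\delta+\epsilon),\qquad
  \xi_1=s+O(\delta+\epsilon).
\]
This point lies in $U$ once $\delta\le\eta$ and $\epsilon$ are small enough.
So the solution lies in $\mathcal T$ at some $\xi_+\in[\xi_1,\xi_1+\epsilon T]$,
and $|u|\le C$ on $[\xi_1,\xi_+]$.
Lemmas \ref{lem_end} and \ref{lem_descent} now give existence on $[\sigma,\infty)$,
the bound on $v$, the limit $u_+\in D_R$, and the first line of (i).
Statement (iii) for $u_+$ follows from \eqref{injective}.
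For fixed $\epsilon$, \eqref{tail} shows that the continuous functions
$p\mapsto u(\xi;p,\epsilon)$ converge uniformly on $P_\delta$ as $\xi\to\infty$,
so $u_+$ is continuous. Finally, \eqref{sys} gives
\[
  f(u)-\sigma u_+-\xi(u-u_+)-\epsilon u'
  =w+(\xi-\sigma)u_+
  =\omega-\int_\sigma^\xi(u-u_+).
\]
Letting $\xi\to\infty$ and using Lemma \ref{lem_end}, we get
$g_\sigma(u_+)=\omega-\int_\sigma^\infty(u-u_+)$.
Together with (i), this proves (ii) for $u_+$.

For $\xi\le\sigma$ we use the reflection
\begin{equation}\label{reflection}
  (\xi,\beta,v,w_1,w_2)\mapsto(-\xi,-\beta,v,w_1,-w_2).
\end{equation}
It transforms \eqref{sys} into the system of the same form
with coefficients $B_1(-\beta)$ and $-B_2(-\beta)$, on the reflected quadrant.
These coefficients satisfy \eqref{structure}
with $-\rho_1$ and $b_L$ in place of $\rho_2$ and $b_R$,
on any compact interval in $(-\infty,-\rho_2)$
having $-\rho_1$ and $-\beta_*$ in its interior.
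The fast time is reversed.
So the source $u_L$ becomes a sink,
and $\gamma_1$ becomes a trajectory from $(-\rho_1,+\infty)$ to that sink.
The second formula for $\omega_0$ in \eqref{def_p0} takes the form of the first.
Section \ref{sec_config} and the argument above therefore apply to the reflected system.
After decreasing $\delta$ if necessary, they give the remaining assertions.
\end{proof}

\begin{prop}\label{prop_match}
For each small $\epsilon>0$ there is $p_\epsilon=p_0+O(\epsilon)$ in $P_\delta$
for which $u_-=u_L$ and $u_+=u_R$.
\end{prop}

\begin{proof}
Define a continuous map $G_\epsilon:P_\delta\to\R^4$ by
\[
  G_\epsilon(p)=\big(g_\sigma(u_-)-g_\sigma(u_L),\ g_\sigma(u_+)-g_\sigma(u_R)\big).
\]
We have $g_\sigma(u_L)=w_L-(\sigma-s)u_L$ and $g_\sigma(u_R)=w_R-(\sigma-s)u_R$.
Hence Proposition \ref{prop_shoot}(ii) and \eqref{def_p0} give
$G_\epsilon(p)=\Lambda(p-p_0)+O(\epsilon)$, where $\Lambda$ is the linear map
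\[
  \Lambda(\sigma,\omega,\kappa)
  =\big(\omega+\sigma u_L+(0,\kappa/b_L),\ \omega+\sigma u_R-(0,\kappa/b_R)\big).
\]
If $\Lambda(\sigma,\omega,\kappa)=0$, then
$\sigma(u_L-u_R)+(0,\kappa/b_L+\kappa/b_R)=0$.
Since $\beta_L\ne\beta_R$, this forces $\sigma=0$, then $\kappa=0$, and then $\omega=0$.
So $\Lambda$ is invertible, and
\[
  p\mapsto p-\Lambda^{-1}G_\epsilon(p)=p_0+O(\epsilon)
\]
maps $P_\delta$ continuously into itself when $\epsilon$ is small.
By Brouwer's theorem it has a fixed point $p_\epsilon=p_0+O(\epsilon)$.
Then $G_\epsilon(p_\epsilon)=0$, and Proposition \ref{prop_shoot}(iii) applies.
\end{proof}

Write $p_\epsilon=(\sigma_\epsilon,\omega_\epsilon,\kappa_\epsilon)$
and set $\tilde u_\epsilon=u(\,\cdot\,;p_\epsilon,\epsilon)$.
This function solves \eqref{ode}, \eqref{bc} and takes values in $\Omega$.
Since
$e^{\kappa_\epsilon/\epsilon}\le\max\tilde v_\epsilon\le Ce^{\kappa_\epsilon/\epsilon}$
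and $\kappa_\epsilon=\kappa_0+O(\epsilon)$, it satisfies \eqref{growth}.

\subsection{Convergence of Trajectories}

\begin{prop}\label{prop_weak}
For every $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{weak_xi}
  \int_\R\psi\,\tilde u_\epsilon\,d\xi
  =u_L\int_{-\infty}^s\psi\,d\xi+u_R\int_s^\infty\psi\,d\xi
   +(0,e_0)\,\psi(s)+O(\epsilon).
\end{equation}
Consequently \eqref{weak} holds.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop_shoot}(i) at $p=p_\epsilon$, where $\xi_\pm=s+O(\epsilon)$.
The integrals over $(-\infty,\xi_-)$ and $(\xi_+,\infty)$
give the first two terms on the right of \eqref{weak_xi}, up to $O(\epsilon)$.
On $[\xi_-,\xi_+]$ we have $\psi=\psi(s)+O(\epsilon)$,
the components of $\tilde u_\epsilon$ are positive,
and by \eqref{mass} the integral of $\tilde u_\epsilon$ is $(0,e_0)+O(\epsilon)$.
This gives the third term.

Given $\varphi\in C_c^\infty(\R\times(0,\infty))$, the function
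$\psi(\xi)=\int_0^\infty t\varphi(\xi t,t)\,dt$ belongs to $C_c^\infty(\R)$.
With this $\psi$, the substitution $x=\xi t$ turns \eqref{weak_xi} into
\[
  \iint\varphi(x,t)\,\tilde u_\epsilon(x/t)\,dx\,dt
  =u_L\iint_{x<st}\varphi+u_R\iint_{x>st}\varphi
   +(0,e_0)\int_0^\infty t\varphi(st,t)\,dt+O(\epsilon),
\]
which gives \eqref{weak}.
\end{proof}

The Main Theorem is proved.

\section{The Growth Constant}\label{sec_constant}

We return to Remark \ref{rmk_constant}.
By Lemma \ref{lem_descent}, a peak of height $e^{2\kappa_0/\epsilon}$
carries mass $2e_0+o(1)$, which is twice what \eqref{weak} allows.
Here is the precise statement.

\begin{prop}\label{prop_bound}
Let $e_0>0$, and let $\tilde u_\epsilon:\R\to\Omega$
be any family of solutions of \eqref{ode} with
$\tilde v_\epsilon\rightharpoonup v_L+(v_R-v_L)\mathrm H(\xi-s)+e_0\delta(\xi-s)$.
Suppose that $\tilde v_\epsilon$ attains its maximum at $\sigma_\epsilon$,
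that $\sigma_\epsilon$ and $w(\sigma_\epsilon)$ remain bounded,
and that $\epsilon\log\tilde v_\epsilon(\sigma_\epsilon)\to\kappa\in(0,\infty)$.
Then $\kappa\le\kappa_0$.
\end{prop}

\begin{proof}
At $\sigma_\epsilon$ we have $v'=0$, so \eqref{components} gives
$B_2(\beta)=\xi/v+w_2/v^2\to0$.
Thus $\tilde\beta_\epsilon(\sigma_\epsilon)\to\beta_*$,
and Lemma \ref{lem_descent} applies at $\sigma_\epsilon$,
both directly and after the reflection \eqref{reflection}.
It gives an interval of length $O(\epsilon)$ containing $\sigma_\epsilon$
on which the integral of $\tilde v_\epsilon$ tends to
$\kappa/b_L+\kappa/b_R=e_0\kappa/\kappa_0$.
Since $\tilde v_\epsilon>0$, the limit measure has an atom of at least this mass
at any accumulation point of $\sigma_\epsilon$.
Its only atom has mass $e_0$.
\end{proof}

The boundedness assumption holds for the profiles constructed in \cite{Hsu},
whose peaks lie near a singular configuration on which $\xi=s$ and $w$ is bounded.

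\begin{thebibliography}{99}

\bibitem{Allen}
T. Allen, E. Kim, J. Nunes, R. Xing and C. Tsikkou,
\emph{The Riemann problem for a $3\times3$ generalized Chaplygin gas system
with variable pressure}, arXiv:2608.01580 (2026).

\bibitem{Culver}
J. Culver, A. Ayres, E. Halloran, R. Lin, E. Peng and C. Tsikkou,
\emph{An analysis of the Riemann problem for a $2\times2$ system of
Keyfitz--Kranzer type conservation laws using shadow waves and Dafermos regularization},
arXiv:2508.05927 (2025).

\bibitem{Dafermos}
C. M. Dafermos,
\emph{Solution of the Riemann problem for a class of hyperbolic systems
of conservation laws by the viscosity method},
Arch. Rational Mech. Anal. \textbf{52} (1973), 1--9.

\bibitem{Hartman}
P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hsu}
T.-H. Hsu,
\emph{Viscous singular shock profiles for a system of conservation laws
modeling two-phase flow}, arXiv:1512.00394 (2015).
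All references and comparisons are to this arXiv version.

\bibitem{HsuKK}
T.-H. Hsu,
\emph{Viscous singular shock profiles for the Keyfitz--Kranzer system},
arXiv:1512.00966 (2015).

\bibitem{KSS}
B. L. Keyfitz, R. Sanders and M. Sever,
\emph{Lack of hyperbolicity in the two-fluid model for two-phase incompressible flow},
Discrete Contin. Dyn. Syst. Ser. B \textbf{3} (2003), 541--563.

\bibitem{KSZ}
B. L. Keyfitz, M. Sever and F. Zhang,
\emph{Viscous singular shock structure for a nonhyperbolic two-fluid model},
Nonlinearity \textbf{17} (2004), 1731--1747.

\bibitem{KT}
B. L. Keyfitz and C. Tsikkou,
\emph{Conserving the wrong variables in gas dynamics:
a Riemann solution with singular shocks},
Quart. Appl. Math. \textbf{70} (2012), 407--436.

\bibitem{Schecter}
S. Schecter,
\emph{Existence of Dafermos profiles for singular shocks},
J. Differential Equations \textbf{205} (2004), 185--210.

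\bibitem{Tsikkou}
C. Tsikkou,
\emph{Singular shocks in a chromatography model}, arXiv:1511.00756 (2015).

\end{thebibliography}

\end{document}
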